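\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\sA{\mathsf{A}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\sG{\mathsf{G}}
\def\sH{\mathsf{H}}
\def\sK{\mathsf{K}}
\def\sL{\mathsf{L}}
\def\sM{\mathsf{M}}
\def\sN{\mathsf{N}}
\def\sS{\mathsf{S}}
\def\sT{\mathsf{T}}
\def\sU{\mathsf{U}}
\def\sV{\mathsf{V}}
\def\sW{\mathsf{W}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}
\def\sZ{\mathsf{Z}}
\def\As{\sA^{\mathrm{s}}}
\def\Kb{\sK^{\mathrm{b}}}
\def\Kac{\sK_{\mathrm{ac}}}
\def\Ktac{\sK_{\mathrm{tac}}}
\def\Kprj{\sK_{\mathrm{prj}}}
\def\KG{\sK_{\mathrm{G}}}
\def\NG{\sN_{\mathrm{G}}}
\def\GMor{\mathsf{GMor}}
\def\GProj{\mathsf{GProj}}
\def\Mod{\mathsf{Mod}}
\def\Morph{\mathsf{Mor}}
\def\Cok{\operatorname{Cok}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Img{\operatorname{Im}}
\def\Inj{\operatorname{Inj}}
\def\Prj{\operatorname{Prj}}
\def\cyc{\operatorname{Z}}

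\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Homomorphisms and unbounded complexes]{Gorenstein projective homomorphisms and arbitrary unbounded complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen and Kato identified the stable category of Gorenstein projective homomorphisms with a Verdier quotient of the symmetric Auslander category. Their rings have dualizing complexes, and their complexes have totally acyclic tails.

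We remove both restrictions. For any ring $R$ and an explicit thick subcategory $\sN(R)$, there is a fully faithful triangulated functor
\[
  \underline{\GMor}(R) \rightarrow \sK(\Prj R)/\sN(R).
\]
It is an equivalence if and only if Gorenstein projective precovers exist, and hence for all commutative noetherian rings. Over every ring, its target is a Verdier quotient of the derived category of homomorphisms.

The equivalence extends to complexes of arbitrary modules, which correspond to pairs of composable homomorphisms. The Gorenstein injective versions hold over all rings.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $R$ be a ring and $\Morph(R)$ the abelian category whose objects are homomorphisms of $R$-modules. Iyama, Kato, and Miyachi \cite{IKM} found that a homomorphism between Gorenstein projective modules can be recorded by one unbounded complex of projective modules: resolve the source to the left, coresolve the target to the right, and splice.

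For a commutative noetherian ring with a dualizing complex, J\o rgensen and Kato \cite[thm.\ A]{JK} proved that splicing gives an equivalence
\begin{equation}
\label{equ:JK}
  \underline{\GMor}(R) \stackrel{\simeq}{\rightarrow} \As(R)/\Kb(\Prj R).
\end{equation}
On the left is the stable category of Gorenstein projective objects of $\Morph(R)$. The symmetric Auslander category $\As(R)$ is formed by the complexes of projective modules each of whose two tails comes from a totally acyclic complex.

Our main result replaces $\As(R)$ by the whole homotopy category $\sK(\Prj R)$, and determines the rings for which the resulting functor is an equivalence.

\medskip
\noindent
{\em Background on the tails. }
The condition on the tails is a strong one. It forces bounded homology, and by \cite[thm.\ C]{JK} it admits all complexes with bounded homology only if $R$ is Gorenstein. There is a version of \eqref{equ:JK} for Frobenius categories in \cite[sec.\ 6]{IKM}. That version needs no dualizing complex, but it keeps the condition on the tails.

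If all complexes are admitted, then the denominator has to grow. Already over a field, $\underline{\GMor}(R)$ is zero while $\sK(\Prj R)/\Kb(\Prj R)$ is not.

\medskip
\noindent
{\em Arbitrary complexes. }
Let $\sZ(R) \subseteq \sK(\Mod\,R)$ consist of the complexes which receive no non-zero morphism from a totally acyclic complex of projective modules. Write $pX$ for a K-projective resolution of $X$ and set
\[
  \sN(R) = \{\, X \in \sK(\Prj R) \mid X \mbox{ and } pX \mbox{ are in } \sZ(R) \,\}.
\]
For instance, over a quasi-Frobenius ring, $\sN(R)$ consists of the complexes which are both K-projective and K-injective.

\smallskip
\noindent
{\bf Theorem A. }
{\em
For every ring $R$, splicing gives a fully faithful triangulated functor
\[
  \underline{\GMor}(R) \rightarrow \sK(\Prj R)/\sN(R).
\]
It is an equivalence if and only if each $R$-module has a Gorenstein projective precover. In particular, it is an equivalence for all commutative noetherian rings and all module-finite algebras over them.
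}

The proof recovers \eqref{equ:JK}. Thus, when precovers exist, every complex of projective modules is isomorphic modulo $\sN(R)$ to an object of $\As(R)$, and this object is unique up to isomorphism modulo bounded complexes. No smaller thick subcategory than $\sN(R)$ has this property.

The description of the quotient by homomorphisms survives with no hypothesis at all. Let $\sE(R) \subseteq \sD(R)$ consist of the complexes $X$ with $pX$ in $\sZ(R)$. Let $\sM(R) \subseteq \sD(\Morph(R))$ consist of the chain maps whose source and target are in $\sE(R)$.

\smallskip
\noindent
{\bf Theorem B. }
{\em
For every ring $R$, the operation $X \mapsto (X^{>0} \hookrightarrow X)$ gives an equivalence of triangulated categories
\[
  \sK(\Prj R)/\sN(R) \stackrel{\simeq}{\rightarrow} \sD(\Morph(R))/\sM(R).
\]
}

We prove this for a whole family of denominators. The smallest of them is defined without reference to total acyclicity, and it can be strictly smaller than $\sN(R)$ even over a commutative noetherian local ring.

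Next we drop the requirement that the terms of the complexes be projective. Let $T_n(R)$ be the ring of upper triangular $n \times n$ matrices, so $\underline{\GMor}(R) \simeq \underline{\GProj}(T_2(R))$. Theorem A turns out to be the middle member of a sequence.

\smallskip
\noindent
{\bf Theorem C. }
{\em
Suppose that each $R$-module has a Gorenstein projective precover. There are equivalences of triangulated categories
\begin{align*}
  \underline{\GProj}(R) & \simeq \sD(R)/\sE(R), \\
  \underline{\GProj}(T_2(R)) & \simeq \sK(\Prj R)/\sN(R), \\
  \underline{\GProj}(T_3(R)) & \simeq \sK(\Mod\,R)/\sL(R),
\end{align*}
where $\sL(R)$ is the thick subcategory of Definition \ref{def:L}. The third equivalence extends the second.
}

On the injective side the required approximations always exist, so no condition remains.

\smallskip
\noindent
{\bf Theorem D. }
{\em
For every ring $R$, the stable categories of Gorenstein injective modules over $R$, $T_2(R)$, and $T_3(R)$ are Verdier quotients of $\sD(R)$, $\sK(\Inj R)$, and $\sK(\Mod\,R)$, respectively.
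}

Several ingredients are due to others. The splicing functor and the method of comparing triangles of recollements come from \cite{IKM} and \cite{JK}. Our triangles of recollements are obtained from the abstract criterion of \cite{JK2}, which was applied there to complexes with bounded homology. Other quotients of unbounded homotopy categories are studied in \cite{ZZ}. The first line of Theorem C is an unbounded variant of Buchweitz's theorem \cite{B}; compare also the stabilization functor of \cite{Kr}.

The existence of approximations is quoted from the literature. Gorenstein projective precovers were constructed in \cite{J} in the presence of a dualizing complex, and in \cite{MS} for commutative noetherian rings of finite Krull dimension. For module-finite algebras over arbitrary commutative noetherian rings they exist by \cite{HLZ} and \cite{SS}. They exist over every ring under a large cardinal hypothesis \cite{CS}. We do not settle whether they exist over every ring without such a hypothesis.

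Section \ref{sec:background} collects the tools. Section \ref{sec:quotients} proves Theorem B (Theorem \ref{thm:B}), and Section \ref{sec:GMor} proves Theorem A (Theorem \ref{thm:A} and Corollary \ref{cor:noetherian}). Section \ref{sec:all} proves Theorems C and D (Theorems \ref{thm:C} and \ref{thm:D}, together with Corollary \ref{cor:T1}).

\section{Background}
\label{sec:background}

This section fixes notation and states the general facts which are needed later.

\begin{Setup}
The ring $R$ is associative and unital, modules are right-modules, and differentials raise degrees. Subcategories are full and closed under isomorphisms. A bar denotes the essential image of a subcategory in a Verdier quotient. Verdier quotients are not assumed in advance to have small Hom sets.

We write $\sH = \sK(\Mod\,R)$, $\sK = \sK(\Prj R)$, and $\sD = \sD(R)$, and generally omit $R$ from the notation. Objects of $\sK$ are always represented by complexes of projective modules. The subcategories
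\[
  \sK^-,\;\; \sK^+,\;\; \Kb,\;\; \Kprj,\;\; \Kac,\;\; \Ktac
\]
of $\sK$ are given by the right-bounded, left-bounded, bounded, K-projective, acyclic, and totally acyclic complexes. An acyclic $T$ is totally acyclic if $\Hom_R(T,Q)$ is exact for each projective module $Q$. Hard truncation gives distinguished triangles
\begin{equation}
\label{equ:hard}
  X^{>0} \rightarrow X \rightarrow X^{\leq 0} \rightarrow .
\end{equation}
For $\sX \subseteq \sH$ we set $\sX^{\perp} = \{\, Y \in \sH \mid \Hom_{\sH}(\sX,Y) = 0 \,\}$. Thus $\sZ = \Ktac^{\perp}$.
\end{Setup}

\begin{Definition}
Let $\sU$ and $\sV$ be triangulated subcategories of a triangulated category $\sT$. Then $\sU * \sV$ is formed by the middle terms of distinguished triangles $U \rightarrow X \rightarrow V \rightarrow$ with $U$ in $\sU$ and $V$ in $\sV$. If $\Hom(\sU,\sV) = 0$, then $\sU * \sV$ is triangulated. If also $\sU * \sV = \sT$, then $(\sU,\sV)$ is a {\em stable t-structure}.

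Following \cite{IKM}, we call $(\sU,\sV,\sW)$ a {\em triangle of recollements} when $(\sU,\sV)$, $(\sV,\sW)$, and $(\sW,\sU)$ are stable t-structures.
\end{Definition}

For a stable t-structure, $\sU \rightarrow \sT/\sV$ and $\sV \rightarrow \sT/\sU$ are equivalences. If a fully faithful triangulated functor has a right adjoint, then its image and the kernel of the adjoint form a stable t-structure. For a left adjoint the same holds in the opposite order.

\begin{Remark}
\label{rmk:axioms}
We use the following properties of $\Mod\,R$.
\begin{enumerate}
  \item It has products, coproducts, enough projectives, and enough injectives.
  \item Each complex $X$ has a K-projective resolution $pX \rightarrow X$ by projective modules and a K-injective resolution by injective modules \cite{S}. Hence $(\Kprj,\Kac)$ is a stable t-structure on $\sK$ and $\Kprj \simeq \sD$.
  \item The inclusion $\sK \rightarrow \sH$ has a right adjoint $q$. This follows from Brown representability because $\sK$ is well generated \cite{N1}. Testing against projective modules shows that the counit $qX \rightarrow X$ is a quasi-isomorphism.
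\end{enumerate}
\end{Remark}

\begin{Remark}
\label{rmk:orthogonal}
(i) If $\cdots \rightarrow A_1 \rightarrow A_0 \rightarrow 0$ is an exact sequence of complexes of abelian groups, then its product totalization is exact, by a diagram chase starting at $A_0$. Consequently $\sK^{\perp}$ contains the right-bounded acyclic complexes. It also contains the total complex of each short exact sequence of complexes.

(ii) The thick subcategory $\sZ$ contains $\sK^{\perp}$ and the K-injective complexes. It contains $\sK^+$ as well. Indeed, if $T$ is totally acyclic and $Y$ is a left-bounded complex of projective modules, then $\Hom_R(T,Y)$ is the limit of the exact complexes $\Hom_R(T,Y^{\leq n})$ along surjections.

(iii) Write $\Cok X$ for the cokernel of $X^{-1} \rightarrow X^0$. The Gorenstein projective modules are the modules $\Cok T$ with $T$ totally acyclic. They are closed under extensions and direct summands \cite{H}, and $\Cok : \Ktac \rightarrow \underline{\GProj}(R)$ is an equivalence of triangulated categories. For any module $M$ we have
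\[
  \Hom_{\sH}(T,M) = \underline{\Hom}_R(\Cok T,M),
\]
the group of homomorphisms modulo those which factor through a projective module.

(iv) Call a module $W$ {\em trivial} if it is in $\sZ$, or equivalently, if $\Ext^1_R(G,W) = 0$ for each Gorenstein projective $G$. Projective and injective modules are trivial, and trivial modules are closed under extensions.
\end{Remark}

The first assertion of the next lemma is part of \cite[prop.\ 1.5]{IKM}.

\begin{Lemma}
\label{lem:descend}
Let $(\sU,\sV)$ be a stable t-structure on $\sT$ and $\sS$ a thick subcategory with $\sS = (\sU \cap \sS) * (\sV \cap \sS)$. Then $(\overline{\sU},\overline{\sV})$ is a stable t-structure on $\sT/\sS$, and the functors $\sU/(\sU \cap \sS) \rightarrow \overline{\sU}$ and $\sV/(\sV \cap \sS) \rightarrow \overline{\sV}$ are equivalences.
\end{Lemma}

\begin{proof}
A morphism from $U \in \sU$ to an object of $\sS$ factors through $\sU \cap \sS$. So in computing $\Hom_{\sT/\sS}(U,X)$ it suffices to use fractions $U \leftarrow U' \rightarrow X$ whose denominators have cones in $\sU \cap \sS$, and then $U'$ is in $\sU$. This gives $\Hom(\overline{\sU},\overline{\sV}) = 0$ and the first equivalence. The second is dual, and $\overline{\sU} * \overline{\sV} = \sT/\sS$ is clear.
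\end{proof}

The following is a variant of the comparison method of \cite[sec.\ 1]{IKM}.

\begin{Lemma}
\label{lem:compare}
Let $F : \sT \rightarrow \sT'$ be a triangulated functor. Let $(\sU,\sV)$ and $(\sV,\sW)$ be stable t-structures on $\sT$ with $\Hom(F\sU,F\sV) = \Hom(F\sV,F\sW) = 0$.
\begin{enumerate}
  \item If $F$ is fully faithful on $\sU$ and on $\sV$, then it is fully faithful.
  \item Suppose also that $(\sW,\sU)$ is a stable t-structure and $\Hom(F\sW,F\sU) = 0$. If $F$ is fully faithful on one of $\sU$, $\sV$, $\sW$, then it is fully faithful.
  \item Suppose further that $F$ sends $(\sU,\sV,\sW)$ into a triangle of recollements $(\sU',\sV',\sW')$ in $\sT'$. If one of the three restricted functors is an equivalence, then so is $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Given $X$, take a triangle $U_X \rightarrow X \rightarrow V_X \rightarrow$ for $(\sU,\sV)$. For $U$ in $\sU$ we have $\Hom(U,X) = \Hom(U,U_X)$, and likewise after applying $F$. So $F$ is bijective on $\Hom(U,X)$. Using $(\sV,\sW)$, it is bijective on $\Hom(V,X)$ for $V$ in $\sV$. Now apply the Five Lemma to $\sT = \sU * \sV$.

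(ii) Each $W$ in $\sW$ receives a morphism $U_W \rightarrow W$ with $U_W$ in $\sU$ and cone in $\sV$. This gives bijections
\[
  \Hom(U_W,U_{W'}) \rightarrow \Hom(U_W,W') \leftarrow \Hom(W,W'),
\]
and the same is true after applying $F$. Hence full faithfulness passes from $\sU$ to $\sW$. By rotation it passes from any of the three subcategories to the others, and (i) applies.

(iii) By rotation, assume that $\sU \rightarrow \sU'$ is an equivalence. Then $F$ is fully faithful by (ii). Each $W'$ in $\sW'$ receives a morphism $FU \rightarrow W'$ with $U$ in $\sU$ and cone in $\sV'$. Choose $U \rightarrow W$ with $W$ in $\sW$ and cone in $\sV$. Uniqueness of the triangles for $(\sV',\sW')$ gives $W' \cong FW$. So the essential image of $F$, which is triangulated, contains $\sW' * \sU' = \sT'$.
\end{proof}

\begin{Proposition}[{\cite[thm.\ B]{JK2}}]
\label{pro:JK2}
Let $\sU,\sV,\sW$ be triangulated subcategories of $\sT$ with $\sU * \sV = \sV * \sW = \sW * \sU = \sT$. Let $\sS$ be the triangulated subcategory generated by their pairwise intersections. Then $(\overline{\sU},\overline{\sV},\overline{\sW})$ is a triangle of recollements in $\sT/\sS$.
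\end{Proposition}

\begin{Remark}
\label{rmk:functors}
Our triangulated functors arise from a standard construction; cf.\ \cite[lem.\ 2.5]{C}. Let $F$ be an exact functor from a Frobenius category $\mathcal{F}$ to the category of complexes over an exact category $\mathcal{B}$. Let $\sS$ be a triangulated subcategory of $\sK(\mathcal{B})$ which contains the total complexes of short exact sequences and the images of the projective objects of $\mathcal{F}$. Then $F$ induces a triangulated functor $\underline{\mathcal{F}} \rightarrow \sK(\mathcal{B})/\sS$.

Indeed, each short exact sequence of complexes gives a distinguished triangle in the quotient, naturally in the sequence. The sequences $0 \rightarrow X \rightarrow I \rightarrow \Sigma X \rightarrow 0$ with $I$ projective give a natural isomorphism $F\Sigma \cong \Sigma F$, and naturality shows that standard triangles go to distinguished ones.
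\end{Remark}

\section{Quotients of the homotopy category}
\label{sec:quotients}

This section constructs triangles of recollements in quotients of $\sK$ and proves Theorem B (Theorem \ref{thm:B}).

\begin{Definition}
A thick subcategory $\sY$ of $\sK$ is {\em ample} if $\sK^+ \subseteq \sY$ and $\Kac * \sY = \sK$. It determines thick subcategories
\begin{align*}
  \sN_{\sY} & = \{\, X \in \sK \mid X \in \sY, \; pX \in \sY \,\}, \\
  \sE_{\sY} & = \{\, X \in \sD \mid pX \in \sY \,\}, \\
  \sM_{\sY} & = \{\, (X \rightarrow X') \in \sD(\Morph) \mid X, X' \in \sE_{\sY} \,\}.
\end{align*}
\end{Definition}

For $\sY = \sK \cap \sZ$ these are the categories $\sN$, $\sE$, and $\sM$ of the Introduction.

\begin{Lemma}
\label{lem:ample}
A thick subcategory of $\sK$ is ample if and only if it contains $\sK^+$ and $\sK \cap \Kac^{\perp}$. In particular, $\sK \cap \sZ$ is ample, and there is a smallest ample subcategory $\sY_0$.
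\end{Lemma}

\begin{proof}
Let $\sY$ be ample and let $X$ be in $\sK \cap \Kac^{\perp}$. In a triangle $T \rightarrow X \rightarrow Y \rightarrow$ with $T$ in $\Kac$ and $Y$ in $\sY$, the first morphism is zero. So $X$ is a summand of $Y$.

For the converse it is enough to prove $\sK = \Kac * (\sK \cap \Kac^{\perp})$. Let $X \rightarrow I$ be a K-injective resolution of $X \in \sK$. It factors through $qI \rightarrow I$, and the resulting $X \rightarrow qI$ is a quasi-isomorphism. For $T$ in $\Kac$ we have $\Hom(T,qI) = \Hom(T,I) = 0$, as required.
\end{proof}

\begin{Proposition}
\label{pro:triangle}
If $\sY$ is ample, then $\sK/\sN_{\sY}$ has the triangle of recollements
\[
  (\, \overline{\sK^-} \, , \, \overline{\Kac} \, , \, \overline{\sK^+} \,)
  = (\, \overline{\Kprj} \, , \, \overline{\Kac} \, , \, \overline{\sY} \,),
\]
and $p$ induces an equivalence $\sD/\sE_{\sY} \rightarrow \overline{\Kprj}$.
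\end{Proposition}

\begin{proof}
We have
\[
  \Kprj * \Kac = \Kac * \sY = \sY * \Kprj = \sK,
\]
the last equality by \eqref{equ:hard}. Moreover $\Kprj \cap \Kac = 0$, and the triangle on $pX \rightarrow X$ shows that
\begin{equation}
\label{equ:N}
  \sN_{\sY} = (\Kprj \cap \sY) * (\Kac \cap \sY).
\end{equation}
So the second triple is a triangle of recollements by Proposition \ref{pro:JK2}.

If $X$ is in $\Kprj$, then \eqref{equ:hard} shows that $X^{>0}$ is in $\Kprj \cap \sK^+ \subseteq \sN_{\sY}$. Hence $X \cong X^{\leq 0}$ in the quotient. If $X$ is in $\sY$, then $X^{\leq 0}$ is in $\Kprj \cap \sY \subseteq \sN_{\sY}$, so $X \cong X^{>0}$ in the quotient. Thus the two triples agree. The last claim follows from \eqref{equ:N} and Lemma \ref{lem:descend}.
\end{proof}

\begin{Theorem}
\label{thm:B}
If $\sY$ is ample, then $\Phi X = (X^{>0} \hookrightarrow X)$ defines an equivalence of triangulated categories
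\[
  \Phi : \sK/\sN_{\sY} \rightarrow \sD(\Morph)/\sM_{\sY}.
\]
\end{Theorem}

\begin{proof}
{\em The target. }
Let $\sU$, $\sV$, $\sW$ consist of the objects $f : X \rightarrow X'$ of $\sD(\Morph)$ for which, respectively, $X$ is acyclic, $X'$ is acyclic, and $f$ is a quasi-isomorphism. There are adjunctions between exact functors which, in the derived categories, read
\begin{align*}
  \Hom(0 \rightarrow Y,f) & = \Hom_{\sD}(Y,X'), \\
  \Hom(f,1_Y) & = \Hom_{\sD}(X',Y), \\
  \Hom(1_Y,f) & = \Hom_{\sD}(Y,X).
\end{align*}
They give $\Hom(\sU,\sV) = \Hom(\sV,\sW) = \Hom(\sW,\sU) = 0$. The canonical morphisms
\[
  (0 \rightarrow X') \rightarrow f, \qquad f \rightarrow 1_{X'}, \qquad 1_X \rightarrow f
\]
have cones in $\sV$, $\sV$, and $\sU$. So $(\sU,\sV,\sW)$ is a triangle of recollements. If $f$ is in $\sM_{\sY}$, then so are all the displayed objects. By Lemma \ref{lem:descend}, $(\overline{\sU},\overline{\sV},\overline{\sW})$ is a triangle of recollements in $\sD(\Morph)/\sM_{\sY}$, and $Y \mapsto (0 \rightarrow Y)$ is an equivalence $\sD/\sE_{\sY} \rightarrow \overline{\sU}$.

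{\em The functor. }
The operation $\Phi$ is exact on the Frobenius category of complexes of projective modules. Let $X$ be in $\sN_{\sY}$. Then $X$ is in $\sE_{\sY}$, and so is $X^{\leq 0}$, being in $\Kprj \cap \sY$. Hence $X^{>0}$ is in $\sE_{\sY}$ and $\Phi X$ is in $\sM_{\sY}$. This applies in particular to contractible $X$. By Remark \ref{rmk:functors}, $\Phi$ induces a triangulated functor on $\sK$, and it factors through $\sK/\sN_{\sY}$.

{\em The comparison. }
If $X$ is in $\Kprj$, then $X^{>0}$ is in $\Kprj \cap \sY$. So the natural morphism $(0 \rightarrow X) \rightarrow \Phi X$ is invertible modulo $\sM_{\sY}$. Together with Proposition \ref{pro:triangle}, this shows that $\Phi$ restricts to an equivalence $\overline{\Kprj} \rightarrow \overline{\sU}$.

Clearly $\Phi$ sends $\Kac$ to $\overline{\sV}$. If $X$ is in $\sY$, then $\Phi X \rightarrow 1_X$ is injective with cokernel $(X^{\leq 0} \rightarrow 0)$, which is in $\sM_{\sY}$. So $\Phi$ sends $\sY$ to $\overline{\sW}$, and Lemma \ref{lem:compare}(iii) finishes the proof.
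\end{proof}

The next example shows that Theorem \ref{thm:B} for $\sY_0$ can describe a strictly larger quotient than $\sK/\sN$.

\begin{Example}
By \cite{JS} there are a commutative noetherian local ring $R$ and a finitely generated module $M$ with $\Ext^i_R(M,R) = 0$ and $\Ext^i_R(M^*,R) \neq 0$ for all $i > 0$, where $M^* = \Hom_R(M,R)$. Splice a minimal free resolution of $M^*$, in degrees $\leq 0$, with the dual of a minimal free resolution of $M$. This gives $T$ in $\Kac$ with
\[
  \Hom_{\sK}(T,\Sigma R) \neq 0, \qquad \Hom_{\sK}(T,\Sigma^{-i}Q) = 0
\]
for all projective $Q$ and all $i \geq 2$. Passing to the limit as in Remark \ref{rmk:orthogonal}(ii), we get $\Hom_{\sK}(T,Y) = 0$ whenever $Y$ is concentrated in degrees $\geq 2$. By Lemma \ref{lem:ample}, the thick subcategory
\[
  \{\, X \in \sK \mid \Hom_{\sK}(T,\Sigma^{-n}X) = 0 \mbox{ for } n \gg 0 \,\}
\]
is ample. It does not contain $X = \bigoplus_{j \geq 0} \Sigma^j R$. But $X$ is K-projective and is also the product of the $\Sigma^j R$, so $X$ is in $\sN$. Hence $\sN_{\sY_0} \subsetneq \sN$.
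\end{Example}

\section{Gorenstein projective homomorphisms}
\label{sec:GMor}

This section proves Theorem A (Theorem \ref{thm:A}). Recall that a precover of an object $M$ by a subcategory is a morphism to $M$ from an object of the subcategory through which every other such morphism factors.

\begin{Remark}
\label{rmk:flags}
A $T_n(R)$-module is a sequence $M_1 \rightarrow \cdots \rightarrow M_n$ of $R$-modules. Let $e_iM$ be the sequence of $i-1$ zeroes followed by copies of $M$ joined by identities. The projective objects are the sums $\bigoplus_i e_iQ_i$ with each $Q_i$ projective. So a complex $T$ of projective objects is a {\em flag} $T_1 \subseteq \cdots \subseteq T_n$ of complexes of projective modules, with degreewise split inclusions. Put $T_0 = 0$. For each complex $S$ of $R$-modules there are isomorphisms of complexes
\begin{equation}
\label{equ:adjoint}
\begin{aligned}
  \Hom(e_iS,T) & \cong \Hom_R(S,T_i), \\
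  \Hom(T,e_iS) & \cong \Hom_R(T_n/T_{i-1},S).
\end{aligned}
\end{equation}
As in \cite[lem.\ 3.5]{JK}, the second one shows that $T$ is totally acyclic if and only if each $T_i$ is totally acyclic.

Such flags form a Frobenius category whose projective objects are the contractible flags. We write $\sG_n$ for its stable category and identify $\sG_n$ with $\underline{\GProj}(T_n(R))$ through $\Cok$. In particular $\sG_2 = \underline{\GMor}$.

Let $\sV_n \subseteq \sG_n$ consist of the flags with $T_n$ contractible. By \eqref{equ:adjoint}, each $e_i : \Ktac \rightarrow \sG_n$ is fully faithful, and there are stable t-structures
\begin{equation}
\label{equ:flags}
  (\Img e_n,\sV_n) \quad \mbox{and} \quad (\sV_n,\Img e_1).
\end{equation}
For $n = 2$, the pair $(\Img e_1,\Img e_2)$ is also a stable t-structure, by \eqref{equ:adjoint} and the sequences $0 \rightarrow e_1T_1 \rightarrow T \rightarrow e_2(T_2/T_1) \rightarrow 0$. So $(\sV_2,\Img e_1,\Img e_2)$ is a triangle of recollements, the one found in \cite[thm.\ 3.8]{JK}.
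\end{Remark}

\begin{Definition}
For a flag $T_1 \subseteq T_2$ of totally acyclic complexes, let $P(T_1,T_2)$ be the subcomplex
\[
  \cdots \rightarrow T_1^{-1} \rightarrow T_1^0 \rightarrow T_2^1 \rightarrow T_2^2 \rightarrow \cdots
\]
of $T_2$. It sits in a distinguished triangle
\begin{equation}
\label{equ:P}
  T_2^{>0} \rightarrow P(T_1,T_2) \rightarrow T_1^{\leq 0} \rightarrow .
\end{equation}
Hard truncations of contractible complexes are in $\Kb$. So by Remark \ref{rmk:functors}, the exact functor $P$ induces a triangulated functor $\underline{P} : \underline{\GMor} \rightarrow \sK/\Kb$. This is the splicing functor of \cite{IKM} and \cite{JK}. We keep the name $\underline{P}$ for its composites with further quotient functors.

Let $\As$ be the triangulated subcategory of $\sK$ generated by the hard truncations of totally acyclic complexes. For the rings of \cite{JK} this is the symmetric Auslander category, by \cite[rmk.\ 2.2 and prop.\ 2.5]{JK}.
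\end{Definition}

\begin{Proposition}
\label{pro:ff}
The functor $\underline{P}$ is fully faithful both into $\sK/\Kb$ and into $\sK/\sN$. Its essential image in $\sK/\Kb$ is $\As/\Kb$.
\end{Proposition}

\begin{proof}
We have $P(e_1T) = T$ and $P(e_2T) = T^{>0}$, and \eqref{equ:P} shows that $P$ sends $\sV_2$ to $\sK^-$. So $\underline{P}$ sends $(\sV_2,\Img e_1,\Img e_2)$ into $(\overline{\sK^-},\overline{\Ktac},\overline{\sK^+})$.

Since $\Kb \subseteq \sN \subseteq \sZ$, neither quotient changes the morphisms out of an object of $\Ktac$. Hence $\underline{P}$ is fully faithful on $\Img e_1$. It remains to check the three vanishing conditions in Lemma \ref{lem:compare}(ii).

In $\sK/\sN$ they hold by Proposition \ref{pro:triangle}. In $\sK/\Kb$, the conditions $\Hom(\sK^-,\Ktac) = \Hom(\Ktac,\sK^+) = 0$ are inherited from $\sK$, because $\Ktac$ is orthogonal to $\Kb$ on both sides. A morphism from $Y \in \sK^+$ to $X \in \sK^-$ in $\sK/\Kb$ is a fraction $Y \rightarrow X' \leftarrow X$ with $X'$ in $\sK^-$. It is zero because $Y \rightarrow X'$ factors through a bounded complex.

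Finally, the essential image in $\sK/\Kb$ is triangulated. It contains $T$ and $T^{>0}$ for each $T$ in $\Ktac$, and it lies in $\As/\Kb$ by \eqref{equ:P}.
\end{proof}

Density is controlled by the following lemma. The passage from (ii) to (i) is due to J\o rgensen \cite{J}.

\begin{Lemma}
\label{lem:precovers}
The following conditions are equivalent.
\begin{enumerate}
  \item Each module has a Gorenstein projective precover.
  \item $\sK \subseteq \Ktac * \sZ$.
  \item Each module is a quotient of a Gorenstein projective module by a trivial submodule.
\end{enumerate}
When they hold, $(\Ktac,\sZ)$ is a stable t-structure on $\sH$.
\end{Lemma}

\begin{proof}
(i)$\Rightarrow$(ii): Let $X$ be in $\sK$ and choose a K-injective resolution $X^{\leq 0} \rightarrow I$ by injective modules. Put $M = \cyc^0(I)$. The resolution lands in the subcomplex
\[
  J = ( \cdots \rightarrow I^{-2} \rightarrow I^{-1} \rightarrow M \rightarrow 0 \rightarrow \cdots ),
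\]
so we have morphisms
\[
  X \rightarrow X^{\leq 0} \rightarrow J \leftarrow M.
\]
The first cone is in $\sK^+$, and the second is right-bounded and acyclic. The third is isomorphic to $I^{<0}$, which is K-injective because $I$ and $I^{\geq 0}$ are. All three are therefore in $\sZ$, and
\[
  \Hom_{\sK}(T,X) \cong \underline{\Hom}_R(\Cok T,M)
\]
naturally in $T \in \Ktac$. Hence a Gorenstein projective precover of $M$ gives a $\Ktac$-precover of $X$.

By \cite[prop.\ 1.4]{N2}, if idempotents split in a triangulated category and each object has a precover by a given thick subcategory, then the inclusion of that subcategory has a right adjoint. Idempotents split in $\sK$ since it has coproducts. So $\Ktac \rightarrow \sK$ has a right adjoint, which gives (ii).

(ii)$\Rightarrow$(iii): We have $\sH = \sK * \sK^{\perp}$ and $\sK^{\perp} \subseteq \sZ$, so $\sH = \Ktac * \sZ$. This proves the last assertion of the lemma. Given a module $M$, choose $T \rightarrow M$ with $T$ in $\Ktac$ and cone in $\sZ$. It factors as
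\[
  T \rightarrow T^{\leq 0} \rightarrow \Cok T \rightarrow M.
\]
The first two cones are in $\sZ$, hence so is the third. Adding a projective module to $\Cok T$ gives a surjection $G \rightarrow M$ with cone in $\sZ$. Its kernel is in $\sZ$, because $\sZ$ contains the total complexes of short exact sequences.

(iii)$\Rightarrow$(i): Such a surjection is a precover by Remark \ref{rmk:orthogonal}(iv).
\end{proof}

\begin{Theorem}
\label{thm:A}
For every ring, $\underline{P} : \underline{\GMor} \rightarrow \sK/\sN$ is fully faithful, and the following conditions are equivalent.
\begin{enumerate}
  \item Each module has a Gorenstein projective precover.
  \item $\underline{P} : \underline{\GMor} \rightarrow \sK/\sN$ is an equivalence of triangulated categories.
  \item $\underline{P} : \underline{\GMor} \rightarrow \sK/\sN'$ is dense for some thick subcategory $\sN'$ with $\Kb \subseteq \sN' \subseteq \sK \cap \sZ$.
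\end{enumerate}
\end{Theorem}

\begin{proof}
Full faithfulness is Proposition \ref{pro:ff}.

(i)$\Rightarrow$(ii): Let $X$ be in $\Kac$. By Lemma \ref{lem:precovers} there is $T \rightarrow X$ with $T$ in $\Ktac$ and cone in $\sZ$. The cone is acyclic, so it is in $\sN$. Thus $\underline{P}$ restricts to an equivalence $\Img e_1 \rightarrow \overline{\Kac}$. Now apply Lemma \ref{lem:compare}(iii) to the triangles of recollements in Remark \ref{rmk:flags} and Proposition \ref{pro:triangle}.

(ii)$\Rightarrow$(iii): Take $\sN' = \sN$.

(iii)$\Rightarrow$(i): The triangulated subcategory $\Ktac * \sZ$ contains $\sN'$. It also contains each $P(T_1,T_2)$, by the triangle
\[
  T_1 \rightarrow P(T_1,T_2) \rightarrow (T_2/T_1)^{>0} \rightarrow .
\]
By (iii), each object of $\sK$ is linked to some $P(T_1,T_2)$ by two morphisms with cones in $\sN'$. So $\sK \subseteq \Ktac * \sZ$, and Lemma \ref{lem:precovers} gives (i).
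\end{proof}

\begin{Remark}
The denominator $\sN$ cannot be decreased. Suppose that (iii) holds with $\sN' \subseteq \sN$, and let $X$ be in $\sN$. Then $X \cong \underline{P}T$ in $\sK/\sN'$ for some $T$. As $\underline{P}T$ vanishes in $\sK/\sN$, full faithfulness gives $T \cong 0$. Hence $X$ is in $\sN'$.
\end{Remark}

\begin{Corollary}
\label{cor:noetherian}
If $R$ is a module-finite algebra over a commutative noetherian ring, then there are equivalences of triangulated categories
\[
  \underline{\GMor} \stackrel{\simeq}{\rightarrow} \As/\Kb \stackrel{\simeq}{\rightarrow} \sK/\sN.
\]
\end{Corollary}

\begin{proof}
Over such a ring, the Gorenstein projective modules coincide with the projectively coresolved Gorenstein flat modules \cite{HLZ}. The latter form the left half of a complete cotorsion pair over any ring \cite[thm.\ 4.9]{SS}. So precovers exist, and Proposition \ref{pro:ff} and Theorem \ref{thm:A} apply.
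\end{proof}

\begin{Corollary}
\label{cor:T1}
If each module has a Gorenstein projective precover, then there is an equivalence of triangulated categories $\underline{\GProj}(R) \rightarrow \sD/\sE$ which sends each module to itself.
\end{Corollary}

\begin{proof}
We saw that $\Ktac \rightarrow \overline{\Kac}$ is an equivalence. By Proposition \ref{pro:triangle}, both $\overline{\Kac}$ and $\overline{\sK^-} \simeq \sD/\sE$ map by equivalences to the quotient of $\sK/\sN$ by $\overline{\sK^+}$. There a totally acyclic $T$ becomes isomorphic to $T^{\leq 0}$, which is a projective resolution of $\Cok T$.
\end{proof}

\section{Complexes of arbitrary modules}
\label{sec:all}

This section extends Theorem A from $\sK$ to $\sH$ (Theorem \ref{thm:C}) and then dualizes the results (Theorem \ref{thm:D}).

\begin{Setup}
Up to and including Theorem \ref{thm:C}, each module is assumed to have a Gorenstein projective precover. We write $r : \sH \rightarrow \Ktac$ for the right adjoint supplied by Lemma \ref{lem:precovers}; its kernel is $\sZ$.

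Let $\KG$ be the homotopy category of complexes of Gorenstein projective modules. Let $\sC$ consist of the $C$ in $\KG$ with $\Hom_{\sH}(C,Y) = 0$ for each complex $Y$ of trivial modules.
\end{Setup}

The first lemma uses a totalization familiar from the theory of coderived categories \cite{P}.

\begin{Lemma}
\label{lem:c}
The pair $(\sC,\sK)$ is a stable t-structure on $\KG$, and the complexes in $\sC$ are acyclic.
\end{Lemma}

\begin{proof}
Projective modules are trivial, so $\Hom(\sC,\sK) = 0$. Injective modules are trivial, so the complexes in $\sC$ are acyclic.

Let $X$ be in $\KG$. Choose injections $\iota : X^i \rightarrow L^i$ with $L^i$ projective and Gorenstein projective cokernels. The maps $(\iota,\iota d) : X^i \rightarrow L^i \oplus L^{i+1}$ embed $X$ in a contractible complex of projective modules. In degree $i$, the cokernel is an extension of $L^i/X^i$ by $L^{i+1}$, so it is Gorenstein projective. Iteration gives an exact sequence of complexes
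\[
  0 \rightarrow X \rightarrow Q_0 \rightarrow Q_1 \rightarrow \cdots
\]
where the $Q_j$ have projective terms and all images have Gorenstein projective terms.

For a complex $Y$ of trivial modules, the sequence stays exact under $\Hom_R(-,Y)$. By Remark \ref{rmk:orthogonal}(i), its coproduct totalization is in $\sC$. Up to a shift, that totalization is the cone of the morphism from $X$ to the coproduct totalization of $Q_0 \rightarrow Q_1 \rightarrow \cdots$, which is in $\sK$.
\end{proof}

We write $c : \KG \rightarrow \sK$ for the resulting left adjoint. Its unit $X \rightarrow cX$ is a quasi-isomorphism.

For commutative noetherian rings of finite Krull dimension, the next lemma is proved in \cite{AHS}.

\begin{Lemma}
\label{lem:g}
The inclusion $\KG \rightarrow \sH$ has a right adjoint $g$.
\end{Lemma}

\begin{proof}
Call a surjection of modules {\em good} if its kernel is trivial. Good surjections are closed under composition and pullback.

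Any homomorphism $B \rightarrow M$ with $B$ Gorenstein projective factors as $B \hookrightarrow G \rightarrow M$, where $G \rightarrow M$ is good and $G$ and $G/B$ are Gorenstein projective. To see this, take a good surjection $G' \rightarrow M$ as in Lemma \ref{lem:precovers}(iii) and lift $B \rightarrow M$ to $G'$. Embed $B$ in a projective module $Q$ with Gorenstein projective cokernel, and set $G = G' \oplus Q$.

Let $X$ be in $\sH$. We construct a chain map $G \rightarrow X$ which is good in each degree, with $G$ in $\KG$. Start with a good surjection $B^0 \rightarrow \cyc^0(X)$ from a Gorenstein projective module.

For $i \geq 0$, suppose that $B^i \rightarrow \cyc^i(X)$ is given with $B^i$ Gorenstein projective. Factor $B^i \rightarrow X^i$ as above through $G^i$. Then $B^{i+1} = G^i/B^i$ is Gorenstein projective, and the differential of $X$ induces $B^{i+1} \rightarrow \cyc^{i+1}(X)$.

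For $i < 0$, suppose that a good surjection $B^{i+1} \rightarrow \cyc^{i+1}(X)$ is given. Choose a good surjection
\[
  G^i \rightarrow X^i \times_{\cyc^{i+1}(X)} B^{i+1}
\]
with $G^i$ Gorenstein projective, and let $B^i$ be the kernel of $G^i \rightarrow B^{i+1}$. Then $G^i \rightarrow X^i$ is good. So is $B^i \rightarrow \cyc^i(X)$, being a pullback of the displayed map.

The composites $G^i \rightarrow B^{i+1} \rightarrow G^{i+1}$ make $G$ a complex, and we get an exact sequence $0 \rightarrow W \rightarrow G \rightarrow X \rightarrow 0$ where $W$ has trivial terms. It stays exact under $\Hom_R(G',-)$ for $G'$ in $\KG$, so its total complex is in $\KG^{\perp}$.

The cone $Y$ of $qW \rightarrow W$ has trivial terms, so $\Hom(\sC,Y) = 0$. Also $\Hom(\sK,Y) = 0$, so $Y$ is in $\KG^{\perp}$ by Lemma \ref{lem:c}. The triangulated subcategory $\KG * \KG^{\perp}$ thus contains $W$, $G$, and the total complex, and therefore contains $X$. Hence $(\KG,\KG^{\perp})$ is a stable t-structure on $\sH$.
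\end{proof}

Write $\tau X$ for the soft truncation $0 \rightarrow \Cok X \rightarrow X^1 \rightarrow X^2 \rightarrow \cdots$. It respects homotopies, so $\tau$ is an additive functor on $\sH$ with a natural morphism $X \rightarrow \tau X$.

\begin{Lemma}
\label{lem:tau}
The functor $\tau$ induces an equivalence $\Ktac \rightarrow \sC/(\sC \cap \sZ)$.
\end{Lemma}

\begin{proof}
Let $X$ be in $\Ktac$ or in $\sC$. Then $X$ is acyclic and $\Hom_R(X,W)$ is exact for each trivial module $W$. As the terms of $X$ are Gorenstein projective, this implies $\Ext^1_R(\Cok X,W) = 0$. By Lemma \ref{lem:precovers}(iii), $\Cok X$ is a summand of a Gorenstein projective module, so $\tau X$ is in $\KG$.

The complexes $\Hom_R(\tau X,W)$ are exact and vanish in positive degrees. Hence $\tau X$ is in $\sC$ by Remark \ref{rmk:orthogonal}(i). Moreover, $X \rightarrow \tau X$ is surjective with right-bounded acyclic kernel, so its cone is in $\sZ$.

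In particular, $T \cong r\tau T$ naturally for $T$ in $\Ktac$. For $C$ in $\sC$, the morphisms $rC \rightarrow C$, $C \rightarrow \tau C$, and $rC \rightarrow \tau rC$ have cones in $\sZ$. So the natural morphisms
\[
  \tau rC \rightarrow \tau C \leftarrow C
\]
have cones in $\sC \cap \sZ$. Thus $r$ induces a quasi-inverse of $\tau$.
\end{proof}

\begin{Definition}
\label{def:L}
Set
\[
  \sL = \{\, X \in \sH \mid X, \; pX, \mbox{ and } cgX \mbox{ are in } \sZ \,\},
  \qquad \NG = \KG \cap \sL.
\]
These are thick subcategories, with $\sK \cap \sL = \sN$ and $\sC \cap \sL = \sC \cap \sZ$.
\end{Definition}

\begin{Theorem}
\label{thm:C}
There are equivalences of triangulated categories
\[
  \underline{\GProj}(T_3(R)) \stackrel{\underline{F}}{\longrightarrow} \KG/\NG \longrightarrow \sH/\sL.
\]
On the subcategory $\sV_3 \simeq \underline{\GMor}$, the functor $\underline{F}$ restricts to the equivalence $\underline{P}$ with $\sK/\sN$.
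\end{Theorem}

\begin{proof}
{\em The target. }
An object of $\KG^{\perp}$ is acyclic, lies in $\sZ$, and is annihilated by $g$. So $\KG^{\perp} \subseteq \sL$, and Lemmas \ref{lem:descend} and \ref{lem:g} give the second equivalence.

The category $\KG$ has the stable t-structures $(\sC,\sK)$ and $(\sK,\KG \cap \sK^{\perp})$. Let $X$ be in $\NG$. Then $cX$ and $qX$ are in $\sZ$, and both have K-projective resolution $pX$. So both are in $\sN$, and Lemma \ref{lem:descend} applies to the two stable t-structures. It shows that they descend to $\KG/\NG$, with
\[
  \overline{\sC} \simeq \sC/(\sC \cap \sZ), \qquad \overline{\sK} \simeq \sK/\sN.
\]

{\em The source. }
The functor $\rho : \sG_3 \rightarrow \sG_2$ which forgets $T_3$ has the fully faithful left adjoint $\lambda(T_1,T_2) = (T_1,T_2,T_2)$. The exact sequences
\[
  0 \rightarrow \lambda\rho T \rightarrow T \rightarrow e_3(T_3/T_2) \rightarrow 0
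\]
show that the kernel of $\rho$ is $\Img e_3$. Hence $\rho$ induces $\sG_3/\Img e_3 \simeq \sG_2$, and by \eqref{equ:flags} it restricts to an equivalence $\sV_3 \rightarrow \sG_2$.

{\em The functor. }
Let $T$ be a flag $T_1 \subseteq T_2 \subseteq T_3$ of totally acyclic complexes. There is a degreewise split exact sequence
\[
  0 \rightarrow P(T_1,T_2) \rightarrow P(T_1,T_3) \stackrel{\pi}{\rightarrow} (T_3/T_2)^{>0} \rightarrow 0.
\]
Let $F'T$ be the cone of $\pi$, shifted by $\Sigma^{-1}$. The natural map $P(T_1,T_2) \rightarrow F'T$ is a homotopy equivalence. Define $FT$ to be the subcomplex
\[
  \cdots \rightarrow T_1^{-1} \rightarrow T_1^0 \rightarrow \cyc^1(T_3) \rightarrow (T_3/T_2)^1 \rightarrow (T_3/T_2)^2 \rightarrow \cdots
\]
of $F'T$, with $\cyc^1(T_3)$ in degree $1$. The quotient $F'T/FT$ is
\[
  0 \rightarrow T_3^1/\cyc^1(T_3) \rightarrow T_3^2 \rightarrow T_3^3 \rightarrow \cdots,
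\]
which is a contractible complex of projective modules when $T_3$ is contractible. So there is a natural isomorphism
\begin{equation}
\label{equ:FP}
  FT \cong P(T_1,T_2) \;\; \mbox{in } \sK \;\; \mbox{for } T \mbox{ in } \sV_3.
\end{equation}
In particular, $F$ sends contractible flags to $\Kb \subseteq \NG$.

The functor $F$ is exact, with values in complexes of Gorenstein projective modules. The total complex of a short exact sequence of such complexes is in $\sC \cap \sZ \subseteq \NG$. So Remark \ref{rmk:functors} gives a triangulated functor $\underline{F} : \sG_3 \rightarrow \KG/\NG$.

{\em The comparison. }
By \eqref{equ:FP} and Theorem \ref{thm:A}, $\underline{F}$ restricts to the equivalence $\underline{P}\rho : \sV_3 \rightarrow \overline{\sK}$. For $S$ in $\Ktac$ we have $Fe_3S \cong \Sigma^{-1}\tau S$ naturally. So $\underline{F}$ restricts to an equivalence $\Img e_3 \rightarrow \overline{\sC}$ by Lemma \ref{lem:tau}. Finally, $Fe_1S$ is right-bounded and acyclic, so it is in $\KG \cap \sK^{\perp}$.

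Lemma \ref{lem:compare}(i), applied to the stable t-structures \eqref{equ:flags}, now shows that $\underline{F}$ is fully faithful. Its essential image contains $\overline{\sC} * \overline{\sK}$, which is all of $\KG/\NG$.
\end{proof}

We now drop the assumption on precovers.

\begin{Theorem}
\label{thm:D}
Let $R$ be any ring. The stable categories of Gorenstein injective modules over $R$, $T_2(R)$, and $T_3(R)$ are equivalent, as triangulated categories, to Verdier quotients of $\sD(R)$, $\sK(\Inj R)$, and $\sK(\Mod\,R)$, respectively.

The denominator for $\sK(\Inj R)$ consists of the $Y$ such that neither $Y$ nor its K-injective resolution has a non-zero morphism to a totally acyclic complex of injective modules.
\end{Theorem}

\begin{proof}
The proofs of Theorem \ref{thm:A}, Corollary \ref{cor:T1}, and Theorem \ref{thm:C} use the abelian category $\Mod\,R$ only through Remarks \ref{rmk:axioms} and \ref{rmk:orthogonal} and the existence of precovers. We check these for the opposite category.

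Parts (i) and (ii) of Remark \ref{rmk:axioms} are self-dual. Part (iii) becomes the statement that $\sK(\Inj R) \rightarrow \sK(\Mod\,R)$ has a left adjoint, which holds for every ring \cite{N3}. The arguments in Remark \ref{rmk:orthogonal} take place in complexes of abelian groups and are unchanged, and the Gorenstein injective modules are closed under extensions and summands \cite{H}. Finally, over every ring, each module has a Gorenstein injective preenvelope \cite[thm.\ 5.6]{SS}.

So the three results hold for the opposite of $\Mod\,R$. Passing to opposite categories gives the theorem.
\end{proof}

\end{document}
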